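\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Nop}{\mathcal N}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Refrigeration in polynomial time without post-selection by measuring a single qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a measurement-based refrigerator that cools a chain of $L$ qubits with variable-range $XX$ interactions through one accessible qubit, and never discards a run. The scheme of Konar, Ghosh and Sen(De) for this model succeeds with probability $2^{-(L-1)}$ from infinite temperature. We modify it by occasionally exciting the accessible qubit, and by using the count of extracted excitations to decide when to stop. For every fixed fall-off rate $0<\alpha<\infty$ and every initial state, we prove that the joint ground-state fidelity reaches $1-\epsilon$ after $\mathrm{poly}(L)\log(1/\epsilon)$ measurements on average. The evolution time scales in the same way. The accessible qubit may occupy any site except the centre of an odd chain, where no protocol acting on it alone can succeed. A polynomial bound also holds for arbitrary excitation-conserving interactions of polynomial strength among the unmeasured qubits, provided that their exchange couplings to the accessible qubit are separated in magnitude, from one another and from zero, by inverse-polynomial amounts. The main tool is a Poincar\'e inequality that resolves one collective coupling into its single-qubit terms.
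\end{abstract}

\maketitle

\section{Introduction}

Quantum devices need a supply of cold qubits, and often only a small part of a device can be addressed. Small refrigerators driven by thermal baths are one way to provide this supply \cite{linden}. Another is to measure one subsystem repeatedly and keep only a chosen sequence of outcomes, which can purify the rest \cite{nakazato}.

Konar, Ghosh and Sen(De) turned the second idea into a refrigerator for a chain of $L$ qubits whose interactions decay as $|i-j|^{-\alpha}$ \cite{konar}. From a three-qubit solution and simulations of up to nine qubits, they found that measuring one qubit can cool all the others. The success probability from infinite temperature is $2^{-(L-1)}$, and in odd chains they observed complete cooling only from certain odd sites. Related schemes exist for qudits \cite{ghosh}, oscillator networks \cite{samanta} and nuclear spins \cite{wu,jin}. These also rely on post-selection.

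Post-selection can be avoided by resetting the accessible part. Conditions under which such local operations eventually cool a whole system are known \cite{burgarth,dilute,beer}, so the difficulty lies in bounding the time. For a chain that maps to free fermions, cooling from the boundary takes time $O(L^3\log L)$ \cite{zhan}. For interacting chains, polynomial mixing times have been proved when dissipation acts on extensively many sites \cite{fang,ding,choe}. With a single noisy site, the recent bound for the nearest-neighbour Heisenberg chain is $\exp[O(L\log L)]$ \cite{choe}. None of these bounds covers the chain of Ref.~\cite{konar}, which has one accessible site and whose Jordan--Wigner form is interacting. This leaves the following problem.

\emph{Can one accessible qubit cool this interacting chain, with no discarded runs, at a cost polynomial in its length?}

We prove that it can, for every $0<\alpha<\infty$. Write $\bar\alpha=\max(\alpha,1)$. If the accessible qubit is at an end, a joint ground-state fidelity $1-\epsilon$ is reached after
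\[
O\big(L^{4\bar\alpha+7}\,\ln^7\!L\;\ln(1/\epsilon)\big)
\]
measurements on average. Every other non-central site also works, with a larger exponent. The degrees are high, so the gain over the exponential cost of post-selection is asymptotic. To our knowledge, this is the first polynomial bound for cooling this chain through one qubit. The method also applies to arbitrary excitation-conserving interactions among the unmeasured qubits.

Several ingredients have precedents. Relaxation to a product state under local resets is the homogenization of Ref.~\cite{burgarth}. Unequal couplings are known to release dark states in nuclear-spin polarization \cite{taylor,christ} and to make a spin star controllable \cite{arenz}. Lemma~\ref{lem:site} below is a quantitative counterpart of the latter fact. Weighted operator norms are standard in mixing estimates \cite{temme,fang}. Randomized measurements \cite{random} and stopping rules based on the measurement record \cite{cubitt} have both been used for cooling. The new steps here are a Poincar\'e inequality with polynomial constants and a counting rule that removes the residual thermal error.

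Section~\ref{sec:model} defines the protocol, and Sec.~\ref{sec:three} illustrates its mechanism with three qubits. Section~\ref{sec:general} proves the bounds for arbitrary $L$. Section~\ref{sec:position} determines which sites can serve as the accessible one, and Sec.~\ref{sec:conclusion} concludes.

\section{Measurement-based refrigerator with a counter}
\label{sec:model}

Consider $L\ge3$ qubits with ground and excited states $\ket g$ and $\ket e$. On qubit $j$ let $s_j=\ket g\bra e$ and $n_j=s_j^\dagger s_j$, and put $\Nop=\sum_jn_j$. Only qubit $r$ is accessible. The other $L-1$ qubits form the \emph{register}, whose target state is $\ket G=\ket{g\cdots g}$. Our figure of merit is
\begin{equation}
\F=\bra G\rho_{\rm out}\ket G ,
\end{equation}
where $\rho_{\rm out}$ is the final register state averaged over all runs. Each single-qubit ground-state fidelity is at least $\F$.

\subsection{Spin models and the protocol}

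\emph{Hamiltonian.} Up to a constant, the isotropic chain used for cooling in Ref.~\cite{konar} is
\begin{equation}
H=\omega\Nop+\sum_{i<j}\frac{J}{2|i-j|^\alpha}\,\big(s_i^\dagger s_j+s_j^\dagger s_i\big),
\qquad J\ne0,\quad 0<\alpha<\infty .
\label{eq:chain}
\end{equation}
More generally, let $H$ be any Hamiltonian commuting with $\Nop$. We call qubit $u$ a \emph{hub} if
\begin{equation}
H=s_u^\dagger B+s_uB^\dagger+H',\qquad B=\sum_{j\ne u}b_js_j,\qquad [H',n_u]=0 .
\label{eq:hub}
\end{equation}
The term $H'$ may contain disorder, Ising couplings and many-body interactions in any geometry. Every qubit of the chain \eqref{eq:chain} is a hub. Throughout, $W$ is an upper bound on the difference between any two eigenvalues of $H$ in the same eigenspace of $\Nop$.

\emph{One round.} Fix $0<p\le1/2$ and $\tau>0$, and put $q=1-p$. Round $N$ has three steps, with fresh independent randomness.
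\begin{enumerate}
\item Prepare qubit $r$ in $\ket e$ with probability $p$ and in $\ket g$ otherwise. Record its occupation $x_N\in\{0,1\}$.
\item Evolve under $H$ for an exponentially distributed time of mean $\tau$.
\item Measure $n_r$ and record the outcome $y_N\in\{0,1\}$.
\end{enumerate}
After a measurement, step 1 needs at most one flip of qubit $r$. Measurements can replace even this flip: measure $\sigma_r^x$ and then $\sigma_r^z$ until the desired value appears, which takes two such pairs on average. As in Ref.~\cite{konar}, operations on qubit $r$ are ideal and instantaneous.

\emph{Stopping rule.} The net number of excitations extracted from the register is
\begin{equation}
m_N=\sum_{i=1}^N(y_i-x_i).
\end{equation}
Run a prescribed number $N_0$ of rounds and set $m_*=\max_{0\le N\le N_0}m_N$. Stop at the first round $N_{\rm stop}\ge N_0$ with $m_{N_{\rm stop}}\ge m_*$.

\subsection{Cost of post-selection}

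For comparison, suppose that each register qubit starts in a thermal state with excitation probability $p_0$. The scheme of Ref.~\cite{konar} keeps a run only if every outcome is $g$, and otherwise starts afresh. Its Kraus operator $\bra ge^{-iHt}\ket g$ is a contraction in each excitation sector and multiplies $\ket G$ by a phase. Hence its success probability $P$ and conditional fidelity $\F$ obey
\begin{equation}
P\,\F=(1-p_0)^{L-1},
\end{equation}
whatever the evolution times.

The cost stays exponential if one asks only for single-qubit fidelities $1-\epsilon$, with $0<2\epsilon<p_0$. By Markov's inequality, at least half of the output then lies in sectors with at most $2\epsilon(L-1)$ excitations. Hoeffding's inequality for the initial weight of these sectors gives $P\le2e^{-2(p_0-2\epsilon)^2(L-1)}$.

\section{Three-qubit refrigerator}
\label{sec:three}

A small example shows why we inject excitations. Take $L=3$, $r=u=1$, $H'=\omega\Nop$ and real couplings in Eq.~\eqref{eq:hub}. With $b^2=b_2^2+b_3^2$, define the register states
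\[
\ket v=(b_2\ket{eg}+b_3\ket{ge})/b,\qquad
\ket d=(b_3\ket{eg}-b_2\ket{ge})/b .
\]
Since $B\ket d=0$, the state $\ket g\ket d$ is stationary. Its excitation is never detected, so neither post-selection nor resetting qubit 1 to $\ket g$ removes it.

If qubit 1 is sometimes excited, $B^\dagger$ also acts on the register. We have
\begin{equation}
\bra{ee}B^\dagger\ket d=\frac{b_3^2-b_2^2}{b},\qquad
\bra vB\ket{ee}=\frac{2b_2b_3}{b},\qquad
\bra{gg}B\ket v=b .
\end{equation}
The path $\ket d\to\ket{ee}\to\ket v\to\ket{gg}$ injects one excitation and extracts two. It is open exactly when the couplings are nonzero and differ in magnitude. We now show that the same condition gives an explicit cooling rate for every $L$ and every $H'$.

\section{Refrigeration of an arbitrary number of qubits}
\label{sec:general}

Let $\pi_p=q\ket g\bra g+p\ket e\bra e$ and $\varrho=\pi_p^{\otimes L}$. This state is a function of $\Nop$, so it commutes with $H$. On operators we use
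\[
\langle X,Y\rangle=\Tr(\varrho X^\dagger Y),\qquad \|X\|^2=\langle X,X\rangle ,
\]
and we write $\|\cdot\|_\infty$ for the operator norm. Clearly $\|AX\|\le\|A\|_\infty\|X\|$. If $A$ is Hermitian and commutes with $\Nop$, then $\ad_A=[A,\cdot\,]$ is self-adjoint for this inner product.

Call $Y$ \emph{neutral} if $[\Nop,Y]=0$, and $X$ \emph{lowering} if $[\Nop,X]=-X$. Then $Y\varrho=\varrho Y$ and $X\varrho=(p/q)\varrho X$, so
\begin{equation}
\|Y^\dagger\|=\|Y\|,\qquad \|X^\dagger\|=\sqrt{q/p}\,\|X\| .
\label{eq:adjoint}
\end{equation}
If $A$ is also lowering, this gives $\|YA\|=\sqrt{p/q}\,\|A^\dagger Y^\dagger\|$ and $\|XA^\dagger\|=\|AX^\dagger\|$. Since $p\le q$, it follows that
\begin{equation}
\|[A,Y]\|\le2\|A\|_\infty\|Y\|,\qquad
\|[A^\dagger,X]\|\le2\sqrt{q/p}\,\|A\|_\infty\|X\| .
\label{eq:comm}
\end{equation}

The inner product factorizes over the qubits. On one qubit, the operators $1,\ n-p,\ s,\ s^\dagger$ are orthogonal, with squared norms $1,\ pq,\ p,\ q$. Let $\E_jX=\Tr_j(\pi_p^{(j)}X)\otimes1_j$. This is the orthogonal projection onto operators acting trivially on qubit $j$. The $\E_j$ commute with each other and preserve Hermiticity, neutrality and the mean $\Tr(\varrho X)$.

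Finally, let $\mathcal O_u$ be the set of Hermitian neutral operators of mean zero that act trivially on qubit $u$.

\subsection{Resolving the collective coupling}

The key estimate says that an observable which acts trivially on a hub, and nearly commutes with $H$, can depend only weakly on any qubit whose coupling to the hub is unique.

\begin{lemma}
\label{lem:site}
Let $u$ be a hub. Let $j\ne u$ satisfy $b_j\neq0$ and $|b_k|\ne|b_j|$ for all $k\ne j,u$. Put
\begin{equation}
\Lambda=\sum_{k\ne u}|b_k|,\qquad
S_j=\sum_{k\ne j,u}\frac1{\big||b_k|-|b_j|\big|},\qquad
\kappa_j=\frac{17\Lambda S_j}{|b_j|}.
\end{equation}
Then every $O\in\mathcal O_u$ satisfies
\begin{equation}
\|(1-\E_j)O\|\le\frac{\kappa_j}{\sqrt p}\,\|[H,O]\| .
\label{eq:site}
\end{equation}
\end{lemma}

\begin{proof}
Write $h=\|[H,O]\|$ and $X=[B,O]$. The operator $X$ is lowering, and $[B^\dagger,O]=-X^\dagger$.

\emph{Step 1: removing $H'$.} We have
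\[
[H,O]=s_u^\dagger X-s_uX^\dagger+[H',O].
\]
The three terms lie in the eigenspaces of $\ad_{n_u}$ with eigenvalues $1,-1,0$, so they are orthogonal. By Eq.~\eqref{eq:adjoint},
\begin{equation}
h^2\ge q\|X\|^2+p\|X^\dagger\|^2=2q\|X\|^2 .
\label{eq:step1}
\end{equation}

\emph{Step 2: an effective inhomogeneous field.} Put $z_k=|b_k|^2$ and $Z=\sum_{k\neq u}z_kn_k$, so that $[B^\dagger,B]=2Z-\sum_kz_k$. The Jacobi identity gives
\[
2[Z,O]=[B^\dagger,X]+[B,X^\dagger]=Y-Y^\dagger,\qquad Y=[B^\dagger,X].
\]
Here $Y$ is neutral and $\|B\|_\infty\le\Lambda$. Equations \eqref{eq:adjoint}, \eqref{eq:comm} and \eqref{eq:step1} yield
\begin{equation}
\|[Z,O]\|\le\|Y\|\le2\sqrt{q/p}\,\Lambda\|X\|\le\sqrt{2/p}\,\Lambda h .
\label{eq:step2}
\end{equation}

\emph{Step 3: selecting qubit $j$.} The map $\mathcal Z=\ad_Z$ is self-adjoint, preserves neutrality and satisfies $\mathcal Zs_k=-z_ks_k$. Decomposing $O$ into eigenvectors of $\mathcal Z$ shows that, for any function $f$,
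\[
f(\mathcal Z)[s_k,O]=[s_k,f(\mathcal Z-z_k)O].
\]
Let $\Delta=\min_{k\ne j,u}|z_k-z_j|$, and let $f(\nu)$ be the indicator of $|\nu+z_j|<\Delta/2$. With $\phi_k(\nu)=f(\nu-z_k)-\delta_{jk}$, we obtain
\begin{equation}
f(\mathcal Z)X=b_j[s_j,O]+\sum_{k\ne u}b_k\,[s_k,\phi_k(\mathcal Z)O].
\label{eq:filter}
\end{equation}
All $|\phi_k|$ are at most one. The function $\phi_j$ vanishes for $|\nu|<\Delta/2$. For $k\ne j$, the function $\phi_k$ vanishes for $|\nu|\le|z_k-z_j|/2$. Therefore
\[
|\phi_j(\nu)|\le\frac{2|\nu|}\Delta,\qquad
|\phi_k(\nu)|\le\frac{2|\nu|}{|z_k-z_j|}\quad(k\ne j).
\]
Apply the spectral theorem and the first bound in Eq.~\eqref{eq:comm} to Eq.~\eqref{eq:filter}. This gives
\[
|b_j|\,\|[s_j,O]\|\le\|X\|+4\|[Z,O]\|\Big(\frac{|b_j|}\Delta+\sum_{k\ne j,u}\frac{|b_k|}{|z_k-z_j|}\Big).
\]
Since $|z_k-z_j|=(|b_k|+|b_j|)\big||b_k|-|b_j|\big|$, both $|b_j|/\Delta$ and the sum are at most $S_j$. Also $\|X\|\le h\le\Lambda S_jh/\sqrt{2p}$, because $\Lambda S_j\ge1$ and $2p\le1$. Together with Eq.~\eqref{eq:step2}, these bounds give
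\begin{equation}
\|[s_j,O]\|\le\frac{(1+16)\Lambda S_j}{|b_j|\sqrt{2p}}\,h=\frac{\kappa_j}{\sqrt{2p}}\,h .
\label{eq:step3}
\end{equation}

\emph{Step 4: a single-qubit estimate.} Expand
\[
O=O_0+(n_j-p)O_1+s_j^\dagger O_2+s_jO_2^\dagger ,
\]
where the $O_i$ act trivially on qubit $j$. Neutrality of $O$ makes $O_2$ lowering. We have $[s_j,O]=s_jO_1+(1-2n_j)O_2$, and hence
\[
\|(1-\E_j)O\|^2=pq\|O_1\|^2+2q\|O_2\|^2
\le2\big(p\|O_1\|^2+\|O_2\|^2\big)=2\|[s_j,O]\|^2 .
\]
Combining this with Eq.~\eqref{eq:step3} proves the lemma.
\end{proof}

Suppose now that all the $|b_j|$ are nonzero and distinct. Commuting orthogonal projections satisfy $1-\prod_j\E_j\le\sum_j(1-\E_j)$, which is the Efron--Stein inequality \cite{efron} in this setting. Moreover, $\prod_{j\ne u}\E_jO=0$ for $O\in\mathcal O_u$. Summing the squares of Eq.~\eqref{eq:site} thus gives the Poincar\'e inequality
\begin{equation}
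\|O\|\le\frac K{\sqrt p}\,\|[H,O]\|\quad(O\in\mathcal O_u),\qquad
K^2=\sum_{j\ne u}\kappa_j^2 .
\label{eq:poincare}
\end{equation}
The constant $K$ does not depend on $H'$ or on $p$.

\subsection{Cooling to a prescribed temperature}

Let $\Phi$ be the channel that one round induces on the register, averaged over preparations, times and outcomes.

\begin{theorem}
\label{thm:mix}
Suppose that $\|O\|\le C_p\|[H,O]\|$ for all $O\in\mathcal O_r$, and put
\begin{equation}
\Gamma=\frac1{C_p^2\,(\tau^{-2}+W^2)} .
\label{eq:rate}
\end{equation}
Then every neutral register state $\rho$ satisfies
\begin{equation}
\tfrac12\big\|\Phi^N(\rho)-\pi_p^{\otimes(L-1)}\big\|_1\le\tfrac12\,p^{-(L-1)/2}\,e^{-\Gamma N/2}.
\label{eq:mix}
\end{equation}
If $r$ is a hub whose $|b_j|$ are nonzero and distinct, the hypothesis holds with $C_p=K/\sqrt p$.
\end{theorem}

\begin{proof}
In the Heisenberg picture, one round acts as
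\[
\mathcal T=\E_r\int_0^\infty\frac{dt}\tau\,e^{-t/\tau}e^{it\ad_H}=\E_r\,(1-i\tau\ad_H)^{-1}.
\]
It maps $\mathcal O_r$ into itself, since $H$ commutes with $\Nop$ and $\varrho$. On neutral operators the spectrum of $\ad_H$ lies in $[-W,W]$, and on this interval
\begin{equation}
|1-i\tau\nu|^{-2}\le1-\frac{\nu^2}{\tau^{-2}+W^2}.
\label{eq:scalar}
\end{equation}
As $\E_r$ is an orthogonal projection, every $O\in\mathcal O_r$ obeys
\[
\|\mathcal TO\|^2\le\|O\|^2-\frac{\|[H,O]\|^2}{\tau^{-2}+W^2}\le(1-\Gamma)\|O\|^2 .
\]

The difference of states in Eq.~\eqref{eq:mix} is neutral, and so is the projector $Q$ onto its positive part. Put $O=Q-\Tr(\varrho Q)$. Then $O\in\mathcal O_r$, $\|O\|\le1/2$, and the left side of Eq.~\eqref{eq:mix} equals $\Tr(\rho\,\mathcal T^NO)$. The smallest eigenvalue of $\pi_p^{\otimes(L-1)}$ is $p^{L-1}$, so
\[
\Tr(\rho\,\mathcal T^NO)\le\|\mathcal T^NO\|_\infty\le p^{-(L-1)/2}\|\mathcal T^NO\|.
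\]
This proves Eq.~\eqref{eq:mix}. The last assertion is Eq.~\eqref{eq:poincare}.
\end{proof}

Thermal states of the local Hamiltonian are neutral. Choosing $p=(1+e^{\beta\omega})^{-1}$, with $\omega>0$, therefore brings the register to inverse temperature $\beta\ge0$ from any initial temperature.

\emph{Equally spaced measurements.} The exponential distribution is only a convenience. Let a fair coin choose between the durations $0$ and $t$, where $0<t\le\pi/W$. Then Eq.~\eqref{eq:scalar} is replaced by $\cos^2(t\nu/2)\le1-t^2\nu^2/\pi^2$, and $\Gamma=t^2/(\pi C_p)^2$. Rounds of zero duration change neither the register nor the counter, so they need not be executed.

\subsection{Cooling to the ground state}

Reaching infidelity $\epsilon$ by lowering $p$ would cost a power of $1/\epsilon$ in our bound. The stopping rule reduces this to a logarithm.

\begin{theorem}
\label{thm:stop}
Assume the hypothesis of Theorem~\ref{thm:mix} with $p=1/L$. Put $M=\lceil(L\ln L+5)/\Gamma\rceil$ and $N_0=RM$, where $R$ is a positive integer. For every initial register state, the protocol stops with probability one and
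\begin{equation}
\F\ge1-(2/3)^R,\qquad \mathbb E[N_{\rm stop}]\le(R+3)M .
\end{equation}
Moreover, $\Pr[N_{\rm stop}>(R+l)M]\le(2/3)^l$ for all integers $l\ge0$. The mean evolution time is $\tau\,\mathbb E[N_{\rm stop}]$.
\end{theorem}

\begin{proof}
The Kraus operator of a round lowers the excitation number of the register by exactly $y_N-x_N$. The probability of a record, and the fidelity that follows it, are therefore unchanged if we delete the initial coherences between excitation sectors. By linearity, we may assume that the register starts with a definite number $k$ of excitations. The protocol does not know $k$.

After round $N$ the register holds exactly $k-m_N$ excitations. Thus $m_N\le k$ always, and the register is in $\ket G$ precisely when $m_N=k$.

Divide the rounds into blocks of length $M$. Conditional on any past record, a block starts from a neutral state. By Eq.~\eqref{eq:mix}, it ends with $m_N=k$ with probability at least
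\[
\Big(1-\frac1L\Big)^{L-1}-\frac12\,e^{-(\ln L+5)/2}\ge\frac1e-\frac1{30}>\frac13 .
\]
Hence, with probability at least $1-(2/3)^R$, one of the first $R$ blocks ends in $\ket G$. On this event $m_*=k$, so the protocol can stop only in $\ket G$.

In every run $m_*\le k$. The protocol therefore stops no later than the first time after $N_0$ at which $m_N=k$. Applying the block estimate again gives the tail bound, and with it termination with probability one. Summing the tail bound gives the mean. The formula for the evolution time is Wald's identity.
\end{proof}

\subsection{Scaling}

Write $\ell=1+\ln L$. Suppose that the $|b_j|$ of the accessible qubit are at least $b_{\min}$ and differ pairwise by at least $\delta$. Ordering them gives $S_j\le2\ell/\delta$, so
\begin{equation}
K\le\frac{34\,\ell\sqrt L\,\Lambda}{b_{\min}\,\delta}.
\end{equation}
Thus, for \emph{any} Hamiltonian of the form \eqref{eq:hub} that conserves $\Nop$, the cost of cooling is polynomial whenever $W$, $\Lambda$, $1/b_{\min}$, $1/\delta$, $\tau$ and $1/\tau$ are polynomially bounded in $L$.

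We now evaluate the constants for the chain \eqref{eq:chain}. Since $\sum_{d<L}d^{-\alpha}\le\ell L^{\bar\alpha-\alpha}$, we may take
\[
W=|J|\,\ell\,L^{1+\bar\alpha-\alpha},
\]
and every hub has $\Lambda\le|J|\ell L^{\bar\alpha-\alpha}$ and $|b_j|\ge|J|L^{-\alpha}/2$.

Suppose that $j$ is the only qubit at its distance $d$ from the hub. For any other distance $d'$, the mean value theorem gives $|d^{-\alpha}-d'^{-\alpha}|\ge\alpha|d-d'|L^{-\alpha-1}$. We use this in two cases: the hub is an end qubit, or $j$ is the qubit farthest from the hub. In both cases each value of $|d-d'|$ occurs for at most two qubits. Hence $S_j\le4\ell L^{\alpha+1}/(\alpha|J|)$, and
\begin{equation}
\kappa_j\le\bar\kappa:=\frac{136\,\ell^2L^{\bar\alpha+\alpha+1}}{\alpha|J|},\qquad
D:=W\bar\kappa=\frac{136}\alpha\,\ell^3L^{2\bar\alpha+2}\ge1 .
\label{eq:constants}
\end{equation}

Take any $\tau\ge1/W$. This includes the values $J=3$, $\tau=1$, corresponding to those of Ref.~\cite{konar}. For an accessible end qubit we have $K^2\le L\bar\kappa^2$, so
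\begin{equation}
\Gamma^{-1}\le\frac{2LD^2}p,\qquad M=O\big(L^{4\bar\alpha+7}\ln^7\!L\big).
\label{eq:end}
\end{equation}
The implied constant depends only on $\alpha$.

\emph{Sharpness of the Poincar\'e constant.} For $\alpha\ge1$ our estimate reads $J^2K^2=O(L^{4\alpha+3}\ln^4L)$. A bound of the form \eqref{eq:poincare}, valid for all $H'$ and $p$, can improve on this by at most a factor $O(L\ln^4L)$.

To see this, keep the couplings of the end qubit, set $H'=0$ and take $L\ge4$. Let $\ket d$ be the dark state of Sec.~\ref{sec:three} on the two farthest qubits $j,k$, with all other register qubits in $\ket g$. Put $c=\|B^\dagger\ket d\|$ and $\ket{d'}=B^\dagger\ket d/c$, where $c\ge|J|/2$. From $BB^\dagger\ket d=(\sum_iz_i-2Z)\ket d$ we obtain
\[
B\ket{d'}-c\ket d=-\frac2c\big(Z-\bra dZ\ket d\big)\ket d ,
\]
a vector of length at most $|z_j-z_k|/c$. Let $O$ be $\ket d\bra d+\ket{d'}\bra{d'}$ minus its mean. Then
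\[
[B,O]=\big(B\ket{d'}-c\ket d\big)\bra{d'}-\ket{d'}\bra{d'}B .
\]
The two terms act on the sectors with two and three excitations, respectively. As $p\to0$ at fixed $L$, we therefore have $\|O\|^2=p+O(p^2)$ and $\|[H,O]\|^2\le2p^2(z_j-z_k)^2/c^2+O(p^3)$. Any admissible constant must satisfy
\[
K^2\ge\frac{c^2}{2(z_j-z_k)^2}=\Omega\big(L^{4\alpha+2}/J^2\big).
\]

\section{Spatial position of the measured qubit}
\label{sec:position}

\emph{Interior sites.} An interior qubit couples equally to the two qubits at the same distance from it, so Eq.~\eqref{eq:poincare} does not apply directly. However, unless it is at the centre, its coupling to the far end is unique. We can then use the far end as a second hub in the proof, without ever acting on it.

By reflection, assume $1<r<(L+1)/2$. Let $O\in\mathcal O_r$ and $h=\|[H,O]\|$. Lemma~\ref{lem:site} with $u=r$ and $j=L$ gives
\[
\|O-\E_LO\|\le\bar\kappa h/\sqrt p .
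\]
The operator $\E_LO$ belongs to $\mathcal O_L$, and
\[
\|[H,\E_LO]\|\le h+W\|O-\E_LO\|\le2Dh/\sqrt p .
\]
Equation \eqref{eq:poincare} with $u=L$ now gives $\|\E_LO\|\le2\sqrt L\,\bar\kappa Dh/p$. By the triangle inequality, the hypothesis of Theorem~\ref{thm:mix} holds with $C_p=3\sqrt L\,\bar\kappa D/p$. For $\tau\ge1/W$ we conclude that
\begin{equation}
\Gamma^{-1}\le\frac{18LD^4}{p^2},\qquad M=O\big(L^{8\bar\alpha+12}\ln^{13}\!L\big).
\label{eq:interior}
\end{equation}

\emph{The central site.} Failure at the centre was observed in Ref.~\cite{konar}, and reflection symmetry is a familiar obstruction to relaxation (see, e.g., Ref.~\cite{choe}). The following form of the argument covers all protocols.

\begin{proposition}
\label{prop:symmetry}
Let $\Pi$ permute the register qubits, with $\Pi^2=1$. Consider a protocol that alternates evolution under $H$ with arbitrary adaptive operations on qubit $r$ and on ancillas. If it stops with probability one and has mean evolution time $T$, then from the initial register state $\rho$,
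\begin{equation}
\F\le\tfrac12\big(1+\Tr(\rho\Pi)+T\,\|[H,\Pi]\|_\infty\big).
\end{equation}
The last term is read as zero if $[H,\Pi]=0$.
\end{proposition}

\begin{proof}
Every Kraus operator of the allowed operations commutes with $\Pi$. These operations therefore preserve its expectation value, averaged over outcomes. During the evolution, this expectation value changes at a rate at most $\|[H,\Pi]\|_\infty$. The resulting estimate holds up to any bounded number of operations, and passes to the stopping time by bounded convergence. Finally, $\ket G\bra G\le(1+\Pi)/2$.
\end{proof}

The proposition also shows that the general result needs separated couplings. Take $H'=0$, a maximally mixed register, and the swap $\Pi$ of qubits $j$ and $k$. Then $\Tr(\rho\Pi)=1/2$ and $\|[H,\Pi]\|_\infty\le2|b_j-b_k|$, so $\F\ge7/8$ requires $T\ge1/(8|b_j-b_k|)$. For power-law couplings this is $\Omega(L^{\alpha+1}/|J|)$. Hence the degree of any time bound valid for arbitrary $H'$ must grow with $\alpha$.

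We can now state the complete result for the chain.

\begin{theorem}
\label{thm:main}
Consider the chain \eqref{eq:chain} with $L\ge3$, $J\ne0$ and $0<\alpha<\infty$. Let $0<\epsilon\le1/2$ and $\tau\ge1/W$.

(a) Suppose $r\ne(L+1)/2$. Run the protocol with $p=1/L$ and $N_0=M\lceil\ln(1/\epsilon)/\ln(3/2)\rceil$. From every initial state, it stops with probability one and achieves $\F\ge1-\epsilon$. Its mean number of measurements is
\begin{equation}
\mathbb E[N_{\rm stop}]=
\begin{cases}
O\big(L^{4\bar\alpha+7}\ln^7\!L\,\ln(1/\epsilon)\big), & r\in\{1,L\},\\[2pt]
O\big(L^{8\bar\alpha+12}\ln^{13}\!L\,\ln(1/\epsilon)\big), & \text{otherwise},
\end{cases}
\end{equation}
with constants depending only on $\alpha$. The mean evolution time is $\tau\,\mathbb E[N_{\rm stop}]$.

(b) Suppose $r=(L+1)/2$, and let the register start at infinite temperature. Every protocol that acts only on qubit $r$ and ancillas, and discards no run, has $\F\le\frac12\big(1+2^{-(L-1)/2}\big)\le\frac34$.
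\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{thm:stop} with Eqs.~\eqref{eq:end} and \eqref{eq:interior}. For (b), apply Proposition~\ref{prop:symmetry} to the reflection of the chain. It commutes with $H$ and is a product of $(L-1)/2$ disjoint swaps, each of normalized trace $1/2$.
\end{proof}

Thus the distinction between odd and even measured sites, reported for the post-selected scheme, is absent from the present protocol at every finite $\alpha>0$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that one accessible qubit can cool the variable-range $XX$ chain at polynomial cost and without post-selection, and that the centre of an odd chain is the only site from which this is impossible. Rare injections of excitations release the dark states, while the counter identifies a moment at which the register is empty with high probability. The long-range tail, which slowed cooling in the simulations of Ref.~\cite{konar}, is what makes the proof work: it couples an end qubit to every other qubit with a different strength.

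The result has limits. The bounds have high degree, and they do not establish an advantage at the sizes simulated in Ref.~\cite{konar}. They are not uniform as $\alpha\to\infty$, so strictly nearest-neighbour chains are not covered. The counter relies on exact readout and on conservation of excitations, which excludes anisotropic $XY$ couplings. Finally, our proof for an end qubit makes no use of transport within the register, so the chain itself may cool much faster. Its optimal exponent remains open.

\end{document}
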